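\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[all]{xy}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fe}{\mathfrak e}
\newcommand{\mult}[1]{\mathscr M(#1)}
\newcommand{\corona}[1]{\mathscr Q(#1)}
\newcommand{\kk}{\mathrm{KK}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sims}{\sim_{\mathrm s}}
\newcommand{\Ksix}{K_{\mathrm{six}}}
\newcommand{\Ksixpos}{K_{\mathrm{six}}^{+,\mathrm u}}
\newcommand{\Knew}{\widetilde K_{\mathrm{six}}^{+,\Sigma}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
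\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extensions of Kirchberg algebras by AF algebras]{A short proof of the classification of extensions of Kirchberg algebras by stable AF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabe and Ruiz classified the full extensions of unital UCT Kirchberg algebras by stable AF algebras in terms of $K$-theory. We give a short proof of their classification, for both unital and non-unital extensions, which makes no use of the unital $\Ext$-groups. One extension is embedded in a corner of the other, and the complementary corner is filled with a trivial extension.
\end{abstract}

\maketitle

\section{Introduction}

After the simple $C^\ast$-algebras, the first test for Elliott's classification programme is provided by extensions of one classifiable $C^\ast$-algebra by another. R{\o}rdam \cite{Ror97} showed how to approach these: the six-term exact sequence determines the $\kk^1$-class of an extension up to automorphisms of the ideal and the quotient, and an absorption theorem turns equality of classes into isomorphism. Eilers, Restorff, and Ruiz \cite{ERR09} used this method to classify the full extensions of non-unital UCT Kirchberg algebras\footnote{\emph{Kirchberg algebras} are the simple, purely infinite $C^\ast$-algebras which are separable and nuclear. UCT refers to the universal coefficient theorem of \cite{RS87}. AF algebras are assumed to be separable.} by stable AF algebras.

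Unital quotients are harder, since the $\kk^1$-class of a unital extension does not determine the position of the unit in $K_0$. This case was settled by Gabe and Ruiz \cite{GR20} in the two theorems below. In the first, $\Ksixpos$ is the six-term exact sequence, with its $K_0$-groups ordered and the classes of the units distinguished.

\begin{theoremintro}[Gabe--Ruiz]\label{t:A}
For $i=1,2$, let $\fe_i : 0\to\fB_i\to\fE_i\to\fA_i\to0$ be a unital extension of a UCT Kirchberg algebra $\fA_i$ by a stable AF algebra $\fB_i$. The algebras $\fE_1$ and $\fE_2$ are isomorphic precisely when $\Ksixpos(\fe_1)\cong\Ksixpos(\fe_2)$.
\end{theoremintro}

In the second, the extension algebra need not be unital. The invariant $\Knew$, recalled in Section \ref{s:nonunital}, also records the scaled ordered $K_0$-group of the preimage of the scalars in the quotient.

\begin{theoremintro}[Gabe--Ruiz]\label{t:B}
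For $i=1,2$, let $\fe_i : 0\to\fB_i\to\fE_i\to\fA_i\to0$ be a full extension of a unital UCT Kirchberg algebra $\fA_i$ by a stable AF algebra $\fB_i$. The algebras $\fE_1$ and $\fE_2$ are isomorphic precisely when $\Knew(\fe_1)\cong\Knew(\fe_2)$.
\end{theoremintro}

The proof in \cite{GR20} starts by choosing an isomorphism of the quotients, and is left with an obstruction in the strong unital $\Ext$-group. The obstruction is located by tracking the unit through Cuntz sums and unitary conjugations, and by proving a natural universal coefficient theorem for the unital $\Ext$-groups. It is then removed by an automorphism of the quotient, whose effect is computed using a crossed product and the Pimsner--Voiculescu sequence.

Here the isomorphism of the quotients is chosen last, and the obstruction never arises. Suppose that the extensions are unital, and identify their ideals. We first find a multiplier isometry $v$ with $v\fE_1v^\ast\subseteq\fE_2$, without prescribing what this embedding does in $K$-theory. It is automatically correct on the ideal, so its error on $K_0(\fE_1)$ factors through a map $K_0(\fA_1)\to K_0(\fE_2)$. As the given isomorphism of invariants preserves the unit, this map sends $[1]$ to the class of $q=1-vv^\ast$. The error is therefore realised by a \emph{unital} $\ast$-homomorphism $\fA_1\to q\fE_2q$. Adding this homomorphism gives a unital map $\fA_1\to\fA_2$ with the right $K$-theory, and changes the extension only by a trivial unital summand. A homotopy to an isomorphism finishes the proof.

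We rely on standard $\kk$-theory, the absorption theorem, and the classification of AF algebras and of Kirchberg algebras. These are also used in \cite{GR20}, although we need the Kirchberg--Phillips theorem in its usual form for $\ast$-homomorphisms and not only for isomorphisms. No result of \cite{GR20}, \cite{Ror97} or \cite{ERR09} is assumed.

Several ingredients have earlier sources. Repairing a map of extensions by adding a further $\ast$-homomorphism is a device from the existence theorem in \cite[Section 4]{ERR13}, where ideal-related $\kk$-theory is used to classify the unital graph $C^\ast$-algebras with one non-trivial ideal. Lemmas \ref{l:lift}, \ref{l:homotopy} and \ref{l:factor} are special cases of known results, which we credit below and prove directly. The passage from unital to non-unital extensions in Section \ref{s:nonunital} is that of Gabe and Ruiz. The contribution of this paper is the argument outlined above, carried out in Proposition \ref{p:main}.

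\section{Extensions and absorption}

This section fixes notation and states the results we quote. General references are \cite{Bla98} and \cite{Ror02}.

Throughout, $\fB$ is a non-zero, separable, stable $C^\ast$-algebra,\footnote{If both ideals in Theorem \ref{t:A} or \ref{t:B} are zero, the assertion is the Kirchberg--Phillips theorem. If exactly one is zero, then neither the algebras nor the invariants are isomorphic.} and $\pi\colon\mult\fB\to\corona\fB$ is the quotient map from its multiplier algebra to its corona algebra. We write $\pi$ for restrictions of this map as well. A \emph{Busby map} is a $\ast$-homomorphism $\tau\colon\fA\to\corona\fB$, and $\tau\sims\tau'$ means that $\tau'=\Ad\pi(u)\circ\tau$ for some unitary $u\in\mult\fB$.

An element of a $C^\ast$-algebra is \emph{full} if it lies in no proper closed ideal. An extension $\fe:0\to\fB\xrightarrow{\iota}\fE\to\fA\to0$ is \emph{full} if its Busby map sends non-zero elements to full elements. Every unital extension with simple quotient is full. The Busby map of a full extension is injective, so \emph{we always regard a full extension as given by}
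\[
\fA\subseteq\corona\fB,\qquad \fE=\pi^{-1}(\fA)\subseteq\mult\fB .
\]
Its Busby map is then the inclusion, and any $\ast$-homomorphism into $\fA$ is itself a Busby map.

\begin{remark}[Sums]
Isometries $s_1,s_2\in\mult\fB$ with $s_1s_1^\ast+s_2s_2^\ast=1$ are called \emph{$\mathcal O_2$-isometries}. They define the Cuntz sum $\sigma\oplus_{s_1,s_2}\sigma'=s_1\sigma(-)s_1^\ast+s_2\sigma'(-)s_2^\ast$ of maps into $\mult\fB$, and likewise of Busby maps. Another choice of isometries conjugates the sum by a multiplier unitary, so we often omit them from the notation.

There are also isometries $t_n\in\mult\fB$ with $\sum_{n\geq1}t_nt_n^\ast=1$ strictly. The \emph{infinite repeat} of $\sigma$ is $\sum_n t_n\sigma(-)t_n^\ast$. Its image commutes with the $\mathcal O_2$-isometries $\sum_n t_{2n-1}t_n^\ast$ and $\sum_n t_{2n}t_n^\ast$.
\end{remark}

\begin{remark}[$\kk$-theory]\label{r:KK}
Let $\fA$ be separable and nuclear. By Kasparov's theorem \cite{Kas80}, a Busby map $\tau\colon\fA\to\corona\fB$ has a class $[\tau]\in\kk^1(\fA,\fB)$, natural in both variables. Busby maps which lift to $\ast$-homomorphisms have class zero, and $[\tau]=[\tau']$ if and only if $\tau\oplus(\pi\circ\sigma)\sims\tau'\oplus(\pi\circ\sigma')$ for some $\ast$-homomorphisms $\sigma,\sigma'\colon\fA\to\mult\fB$.

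If $\fe$ has Busby map $\tau$ we put $[\fe]=[\tau]$. This class induces the boundary maps of the six-term exact sequence $\Ksix(\fe)$. For separable $\fC$ the sequence
\begin{equation}\label{eq:les}
\kk(\fC,\fB)\xrightarrow{\iota_\ast}\kk(\fC,\fE)\xrightarrow{\pi_\ast}\kk(\fC,\fA)\xrightarrow{\times[\fe]}\kk^1(\fC,\fB)\xrightarrow{\iota_\ast}\kk^1(\fC,\fE)
\end{equation}
is exact \cite[Section 19.5]{Bla98}, where $\times$ is the Kasparov product.

If $\fC$ satisfies the UCT and $\fD$ is separable, then every homomorphism $K_\ast(\fC)\to K_\ast(\fD)$ is induced by an element of $\kk(\fC,\fD)$, and there is a natural exact sequence
\begin{equation}\label{eq:uct}
0\to\Ext(K_\ast(\fC),K_\ast(\fD))\to\kk^1(\fC,\fD)\to\Hom(K_\ast(\fC),K_{1-\ast}(\fD))\to0 .
\end{equation}
Moreover, $\fC$ is $\kk$-equivalent to a direct sum $\fC_0\oplus\fC_1$ of separable commutative $C^\ast$-algebras with $K_1(\fC_0)=K_0(\fC_1)=0$. See \cite{RS87} or \cite[Sections 23.1 and 23.10]{Bla98}.
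\end{remark}

\begin{remark}[Cuntz pairs]\label{r:pairs}
A \emph{Cuntz pair} consists of $\ast$-homomorphisms $\mu_\pm\colon\fC\to\mult\fB$ with $\pi\circ\mu_+=\pi\circ\mu_-$. Every element of $\kk(\fC,\fB)$ is the class $[\mu_+,\mu_-]$ of such a pair. The class is additive under Cuntz sums, vanishes if $\mu_+=\mu_-$, and is unchanged when both maps are conjugated by the same unitary. If $\fB\subseteq\fE\subseteq\mult\fB$ with $\fE$ separable, and both maps take values in $\fE$, then
\begin{equation}\label{eq:pair}
\iota_\ast[\mu_+,\mu_-]=\kk(\mu_+)-\kk(\mu_-)\in\kk(\fC,\fE).
\end{equation}
See \cite{Cun83}, \cite[Section 17.6]{Bla98} and \cite[Section 2]{Sch20}.
\end{remark}

For $\fA$ simple and unital, a Busby map $\tau\colon\fA\to\corona\fB$ is \emph{unitisably full} if both $\tau(1)$ and $1-\tau(1)$ are full. In the next theorem, $(i)$ is the corona factorisation property, proved in \cite{Rob11}. Part $(ii)$ is \cite[Theorem 6]{EK01} combined with \cite{KN06}, and $(iii)$ is its non-unital form \cite[Theorem 2.6]{Gab16}.

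\begin{theorem}[Absorption]\label{t:abs}
Suppose that $\fB$ has finite nuclear dimension. Let $\fA$ be separable, nuclear, simple and unital, and let $\tau\colon\fA\to\corona\fB$ and $\sigma\colon\fA\to\mult\fB$ be $\ast$-homomorphisms.
\begin{itemize}
\item[$(i)$] Every full projection in $\mult\fB$ is the range projection of an isometry.
\item[$(ii)$] If $\tau$ and $\sigma$ are unital, then $\tau\sims\tau\oplus(\pi\circ\sigma)$.
\item[$(iii)$] If $\tau$ is unitisably full, then $\tau\sims\tau\oplus(\pi\circ\sigma)$. Consequently, unitisably full Busby maps with the same class in $\kk^1(\fA,\fB)$ are $\sims$-equivalent, and those of class zero lift to $\ast$-homomorphisms into $\mult\fB$.
\end{itemize}
\end{theorem}

We apply this only to stable AF algebras and to their tensor products with $C[0,1]$. These have nuclear dimension at most one.

\begin{theorem}[Kirchberg, Phillips \cite{Kir94,Phi00}]\label{t:KP}
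Let $\fC$ and $\fA$ be unital Kirchberg algebras.
\begin{itemize}
\item[$(i)$] Every element of $\kk(\fC,\fA)$ is the class of a $\ast$-homomorphism $\gamma\colon\fC\to\fA$ with $\gamma(1)\neq0,1$.
\item[$(ii)$] If $\fC$ and $\fA$ satisfy the UCT, then every unital $\ast$-homomorphism $\gamma\colon\fC\to\fA$ with $K_\ast(\gamma)$ bijective is homotopic, through unital $\ast$-homomorphisms, to an isomorphism.
\end{itemize}
\end{theorem}

Both parts can be read off from \cite[Theorems A, B and C]{Gab24}. For $(i)$, take a non-zero $\ast$-homomorphism in the given class and conjugate it by a non-unitary isometry. In $(ii)$, $\kk(\gamma)$ is invertible by \cite[Proposition 7.3]{RS87}, so it is the class of an isomorphism $\alpha$. By the uniqueness theorem, $\gamma=\lim_{t\to\infty}\Ad u_t\circ\alpha$ pointwise for a continuous path of unitaries, which gives a homotopy from $\Ad u_0\circ\alpha$ to $\gamma$.

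\begin{remark}[Properly infinite projections]\label{r:Cuntz}
Let $p$ be a full, properly infinite projection in a $C^\ast$-algebra $\fD$. Every projection in a matrix algebra over $\fD$ is Murray--von Neumann subequivalent to $p$. Every full, properly infinite projection with the same $K_0$-class as $p$ is equivalent to $p$. This is due to Cuntz \cite{Cun81}; see also \cite[Proposition 4.1.4]{Ror02}.
\end{remark}

\begin{remark}[AF algebras]\label{r:AF}
Every isomorphism between the scaled ordered $K_0$-groups of two AF algebras is induced by a $\ast$-isomorphism \cite{Ell76}. For a stable AF algebra the scale is the whole positive cone. An extension of an AF algebra by an AF algebra is AF, and projections lift from its quotient \cite{Bro82}.
\end{remark}

We end the section with an elementary observation, whose first part also appears in \cite[Section 5]{GR20}.

\begin{lemma}\label{l:corner}
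Let $\fe:0\to\fB\to\fE\to\fA\to0$ be a full extension of a Kirchberg algebra by a stable AF algebra.
\begin{itemize}
\item[$(i)$] Every $x\in\fE\setminus\fB$ is full in $\mult\fB$ and in $\fE$.
\item[$(ii)$] Every projection $p\in\fE\setminus\fB$ is the range projection of an isometry in $\mult\fB$. The corner
\[
p\fe p:\quad 0\to p\fB p\to p\fE p\to\pi(p)\fA\pi(p)\to0
\]
is a unital extension of a Kirchberg algebra by a stable AF algebra, and the inclusions induce an isomorphism $\Ksix(p\fe p)\cong\Ksix(\fe)$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$: As $\pi(x)$ is full, the ideal of $\mult\fB$ generated by $x$ contains $1-b$ for some $b\in\fB$. It therefore contains $t_n^\ast(1-b)t_n=1-t_n^\ast bt_n$, which is invertible for large $n$. So $x$ is full in $\mult\fB$, and $\fB x\fB$ has dense span in $\fB$. Since $\fA$ is simple, $x$ is full in $\fE$.

$(ii)$: The isometry exists by $(i)$ and Theorem \ref{t:abs}$(i)$, and it gives $p\fB p\cong\fB$. Non-zero corners of Kirchberg algebras are Kirchberg algebras. Each of the three corners is a full hereditary subalgebra, so its inclusion is an isomorphism in $K$-theory.
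\end{proof}

\section{Lifts and homotopies of Busby maps}

In this section we draw two consequences from absorption. The first is a special case of Kirchberg's existence theorem, see \cite[Theorem A]{Gab24}. We deduce it from Theorem \ref{t:KP}$(i)$ by Schafhauser's method of adjusting a lift by a Cuntz pair \cite{Sch20}.

\begin{lemma}\label{l:lift}
Let $\fe:0\to\fB\xrightarrow{\iota}\fE\to\fA\to0$ be a unital extension of a Kirchberg algebra by a stable AF algebra, and let $\fC$ be a unital UCT Kirchberg algebra. Every homomorphism $h_\ast\colon K_\ast(\fC)\to K_\ast(\fE)$ with $h_0([1])=[1]$ is induced by a unital $\ast$-homomorphism $\fC\to\fE$.
\end{lemma}
\begin{proof}
Let $\mathsf z\in\kk(\fC,\fE)$ induce $h_\ast$. Choose $\gamma\colon\fC\to\fA$ with $\kk(\gamma)=\pi_\ast(\mathsf z)$ and $\gamma(1)\neq0,1$. As a Busby map, $\gamma$ is unitisably full, and its class $\pi_\ast(\mathsf z)\times[\fe]$ is zero by \eqref{eq:les}. By Theorem \ref{t:abs}$(iii)$ it lifts to a $\ast$-homomorphism $\theta_0$. Every lift of $\gamma$ takes values in $\fE=\pi^{-1}(\fA)$, so by \eqref{eq:les} there is a Cuntz pair with
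\[
\mathsf z-\kk(\theta_0)=\iota_\ast[\mu_+,\mu_-].
\]

We modify this pair without changing its class. First add the infinite repeat of $\mu_-\oplus\theta_0$ to both maps. The new $\mu_-$ is unitarily equivalent to that infinite repeat. Hence its image commutes with some $\mathcal O_2$-isometries $s_1,s_2$, and $\pi\circ\mu_-$ is unitisably full because it has $\gamma$ as a summand. Both $\pi\circ\mu_-$ and $\gamma$ have class zero, so $\pi\circ\mu_-\sims\gamma$. After conjugating $\mu_\pm$, $s_1$ and $s_2$ by a unitary, we may assume that $\mu_+$ and $\mu_-$ lift $\gamma$.

Put $\theta_1=\theta_0\oplus_{s_1,s_2}\mu_+$. Since $\mu_-=\mu_-\oplus_{s_1,s_2}\mu_-$, the map $\theta_1$ also lifts $\gamma$, and
\[
[\theta_1,\mu_-]=[\theta_0,\mu_-]+[\mu_+,\mu_-].
\]
Applying $\iota_\ast$ and \eqref{eq:pair} gives $\kk(\theta_1)=\kk(\theta_0)+\iota_\ast[\mu_+,\mu_-]=\mathsf z$.

The projection $\theta_1(1)\in\fE$ is properly infinite, and it is full by Lemma \ref{l:corner}$(i)$. Thus $1\oplus1\precsim\theta_1(1)\leq1$, so the unit of $\fE$ is properly infinite too. As $[\theta_1(1)]=[1]$, Remark \ref{r:Cuntz} gives an isometry $w\in\fE$ with $ww^\ast=\theta_1(1)$. The map $w^\ast\theta_1(-)w$ is unital and induces $h_\ast$.
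\end{proof}

The second consequence is homotopy invariance for unital extensions. It could be derived from an exact sequence of Skandalis, proved in \cite{MT05}, but a direct argument is short.

\begin{lemma}\label{l:homotopy}
Let $\fA$ be a unital Kirchberg algebra and let $\fB$ be a stable AF algebra. If $(\tau_t)_{t\in[0,1]}$ is a point-norm continuous path of unital Busby maps $\fA\to\corona\fB$, then $\tau_0\sims\tau_1$.
\end{lemma}
\begin{proof}
Write $I\fB=C([0,1],\fB)$. The given path and the constant path at $\tau_0$ define unital $\ast$-homomorphisms
\[
\tau,\tau'\colon\fA\to C([0,1],\corona\fB)=C([0,1],\mult\fB)/I\fB\subseteq\corona{I\fB}.
\]
They agree after evaluation at $0$, which is a homotopy equivalence $I\fB\to\fB$, so $[\tau]=[\tau']$. The Busby maps $\diag(\tau,0)$ and $\diag(\tau',0)$ into $\corona{M_2(I\fB)}$ are unitisably full. Theorem \ref{t:abs}$(iii)$ therefore gives a unitary $U\in\mult{M_2(I\fB)}$ with
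\begin{equation}\label{eq:U}
\Ad\pi(U)\circ\diag(\tau',0)=\diag(\tau,0).
\end{equation}
Let $U_t\in M_2(\mult\fB)$ be its value at $t$. Since $\pi(U_0)$ commutes with the image of $\diag(\tau_0,0)$, we may replace $U$ by $UU_0^\ast$ and assume that $U_0=1$.

Let $e=\diag(1,0)$. Applying \eqref{eq:U} to $1_\fA$ shows that $UeU^\ast-e\in M_2(I\fB)$. So $t\mapsto U_teU_t^\ast$ is a \emph{norm} continuous path of projections in $e+M_2(\fB)$, starting at $e$. It follows that $WU_1eU_1^\ast W^\ast=e$ for some unitary $W\in1+M_2(\fB)$.\footnote{Subdivide the path. If $f,g$ are sufficiently close projections with $f-g\in M_2(\fB)$, then $gf+(1-g)(1-f)\in1+M_2(\fB)$ is invertible, and its unitary part conjugates $f$ to $g$.} Then $WU_1=\diag(u,u')$ for unitaries $u,u'\in\mult\fB$, and evaluating \eqref{eq:U} at $t=1$ gives $\Ad\pi(u)\circ\tau_0=\tau_1$.
\end{proof}

\section{Classification of unital extensions}

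In this section we prove Theorem \ref{t:A}. We first consider two unital extensions
\[
\fe_i:\quad 0\to\fB\xrightarrow{\iota^{(i)}}\fE_i\xrightarrow{\pi^{(i)}}\fA_i\to0\qquad(i=1,2)
\]
of UCT Kirchberg algebras by the same stable AF algebra $\fB$. As $K_1(\fB)=0$, their six-term exact sequences read
\begin{equation}\label{eq:six}
0\to K_1(\fE_i)\xrightarrow{\pi^{(i)}_1}K_1(\fA_i)\xrightarrow{\delta^{(i)}}K_0(\fB)\xrightarrow{\iota^{(i)}_0}K_0(\fE_i)\xrightarrow{\pi^{(i)}_0}K_0(\fA_i)\to0 .
\end{equation}
For the next two results, assume that we are given an isomorphism
\[
(\id_{K_\ast(\fB)},\rho_\ast,\phi_\ast)\colon\Ksix(\fe_1)\to\Ksix(\fe_2),
\]
with $\rho_\ast\colon K_\ast(\fE_1)\to K_\ast(\fE_2)$ and $\phi_\ast\colon K_\ast(\fA_1)\to K_\ast(\fA_2)$.

The following is a weak form of \cite[Theorem 3.2]{Ror97}. Its proof is simple because we do not require $\mathsf x$ to be invertible, or to induce $\phi_\ast$.

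\begin{lemma}\label{l:factor}
There is $\mathsf x\in\kk(\fA_1,\fA_2)$ such that $\mathsf x\times[\fe_2]=[\fe_1]$.
\end{lemma}
\begin{proof}
Choose a $\kk$-equivalence $\mathsf y=(\mathsf y_0,\mathsf y_1)\in\kk(\fC_0\oplus\fC_1,\fA_1)$ as in Remark \ref{r:KK}, and let $\mathsf z_k=\mathsf y_k\times[\fe_1]\in\kk^1(\fC_k,\fB)$. It is enough to find $\mathsf x_k\in\kk(\fC_k,\fA_2)$ with $\mathsf x_k\times[\fe_2]=\mathsf z_k$ for $k=0,1$, since we can then take $\mathsf x=\mathsf y^{-1}\times(\mathsf x_0,\mathsf x_1)$.

As $K_0(\fC_1)=K_1(\fB)=0$, \eqref{eq:uct} gives $\kk^1(\fC_1,\fB)=\Hom(K_1(\fC_1),K_0(\fB))$. Since $\delta^{(2)}\circ\phi_1=\delta^{(1)}$, any $\mathsf x_1$ inducing $\phi_1\circ K_1(\mathsf y_1)$ will do.

As $K_1(\fC_0)=K_1(\fB)=0$, \eqref{eq:uct} gives $\kk^1(\fC_0,\fB)=\Ext(K_0(\fC_0),K_0(\fB))$. By naturality of \eqref{eq:uct}, $\iota^{(i)}_\ast(\mathsf z_0)$ vanishes in $\kk^1(\fC_0,\fE_i)$ if and only if $\mathsf z_0$ is killed by the map
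\[
\Ext(K_0(\fC_0),K_0(\fB))\to\Ext(K_0(\fC_0),K_0(\fE_i))
\]
induced by $\iota_0^{(i)}$. This holds for $i=1$ by \eqref{eq:les}. It then holds for $i=2$, because $\iota^{(2)}_0=\rho_0\circ\iota^{(1)}_0$. Now \eqref{eq:les} for $\fe_2$ provides $\mathsf x_0$.
\end{proof}

We come to the main step.

\begin{proposition}\label{p:main}
If $\rho_0([1])=[1]$, then there is a unitary $u\in\mult\fB$ with $u\fE_1u^\ast=\fE_2$.
\end{proposition}
\begin{proof}
Let $\tau\colon\fA_1\to\corona\fB$ be the inclusion, that is, the Busby map of $\fe_1$.

\emph{Step 1: embedding $\fE_1$ in a corner of $\fE_2$.}
By Theorem \ref{t:KP}$(i)$, the element $\mathsf x$ of Lemma \ref{l:factor} is the class of some $\eta\colon\fA_1\to\fA_2$ with $\eta(1)\neq0,1$. The Busby maps $\eta$ and $\tau\oplus_{s_1,s_2}0=\Ad\pi(s_1)\circ\tau$ are unitisably full, and both have class $[\fe_1]$. By Theorem \ref{t:abs}$(iii)$ they are $\sims$-equivalent, so there is an isometry $v\in\mult\fB$ with
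\[
\eta=\Ad\pi(v)\circ\tau .
\]
Thus $\Ad v$ maps $\fE_1$ into $\fE_2$, maps $\fB$ into $\fB$, and induces $\eta$ on the quotients. Conjugation by a multiplier isometry is the identity on $K_\ast(\fB)$, so we obtain a second homomorphism
\[
(\id_{K_\ast(\fB)},K_\ast(\Ad v),K_\ast(\eta))\colon\Ksix(\fe_1)\to\Ksix(\fe_2).
\]
The projection $q=1-vv^\ast$ lies in $\fE_2\setminus\fB$, as $\pi(q)=1-\eta(1)\neq0$.

\emph{Step 2: filling the complementary corner.}
We compare the two homomorphisms of six-term sequences. The map $\rho_0-K_0(\Ad v)$ vanishes on the image of $\iota_0^{(1)}$, and $\phi_1-K_1(\eta)$ takes values in the kernel of $\delta^{(2)}$. By exactness of \eqref{eq:six} there is $h_\ast\colon K_\ast(\fA_1)\to K_\ast(\fE_2)$ with
\[
h_0\circ\pi_0^{(1)}=\rho_0-K_0(\Ad v),\qquad \pi_1^{(2)}\circ h_1=\phi_1-K_1(\eta).
\]
Composing the first identity with $\pi_0^{(2)}$ and using that $\pi_0^{(1)}$ is surjective, we get $\pi_0^{(2)}\circ h_0=\phi_0-K_0(\eta)$. Evaluating it at the class of the unit, we get
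\[
h_0([1])=[1]-[vv^\ast]=[q].
\]
By Lemma \ref{l:corner}$(ii)$ we may apply Lemma \ref{l:lift} to the corner $q\fe_2q$. This yields a $\ast$-homomorphism $\theta\colon\fA_1\to\fE_2$ with $\theta(1)=q$ and $K_\ast(\theta)=h_\ast$. The orthogonal sum
\[
\gamma=\eta+\pi\circ\theta\colon\fA_1\to\fA_2
\]
is then a unital $\ast$-homomorphism with $K_\ast(\gamma)=\phi_\ast$.

By Lemma \ref{l:corner}$(ii)$ there is an isometry $w\in\mult\fB$ with $ww^\ast=q$. Then $v,w$ are $\mathcal O_2$-isometries, $\sigma=w^\ast\theta(-)w$ is a unital $\ast$-homomorphism $\fA_1\to\mult\fB$, and $\gamma=\tau\oplus_{v,w}(\pi\circ\sigma)$. Hence $\gamma\sims\tau$ by Theorem \ref{t:abs}$(ii)$.

\emph{Step 3: passing to an isomorphism.}
By Theorem \ref{t:KP}$(ii)$, $\gamma$ is homotopic through unital $\ast$-homomorphisms to an isomorphism $\alpha\colon\fA_1\to\fA_2$. By Lemma \ref{l:homotopy}, $\alpha\sims\gamma\sims\tau$. So there is a unitary $u\in\mult\fB$ with $\pi(u)\fA_1\pi(u)^\ast=\alpha(\fA_1)=\fA_2$. Taking preimages under $\pi$ gives $u\fE_1u^\ast=\fE_2$.
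\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
By Lemma \ref{l:corner}$(i)$, $\fB_i$ is the set of non-full elements of $\fE_i$. An isomorphism $\fE_1\to\fE_2$ is therefore an isomorphism of extensions, and induces an isomorphism of the invariants.

Conversely, let $(\psi_\ast,\rho_\ast,\phi_\ast)\colon\Ksixpos(\fe_1)\to\Ksixpos(\fe_2)$ be an isomorphism. By Remark \ref{r:AF}, $\psi_\ast$ is induced by an isomorphism $\fB_1\to\fB_2$. Once we use it to identify the two ideals, $\psi_\ast$ is the identity and Proposition \ref{p:main} applies.
\end{proof}

\section{Classification of non-unital extensions}\label{s:nonunital}

In this section we deduce Theorem \ref{t:B} by cutting down to a unital corner, following \cite[Section 7]{GR20}.

Let $\fe:0\to\fB\to\fE\to\fA\to0$ be an extension as in Theorem \ref{t:B}, and let $\fD=\pi^{-1}(\mathbb C1_\fA)$. The invariant $\Knew(\fe)$ is the commutative diagram
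\[
\xymatrix{
K_0(\fB)\ar@{=}[d]\ar[r] & K_0(\fD)\ar[d]\ar[r] & K_0(\mathbb C)\ar[d]\\
K_0(\fB)\ar[r] & K_0(\fE)\ar[r] & K_0(\fA)\ar[d]\\
K_1(\fA)\ar[u] & K_1(\fE)\ar[l] & K_1(\fB)\ar[l]
}
\]
induced by the inclusion of $0\to\fB\to\fD\to\mathbb C\to0$ in $\fe$. Each $K_0$-group carries its order and its scale, and isomorphisms are required to preserve both.

\begin{proof}[Proof of Theorem \ref{t:B}]
Write $\fD_i\subseteq\fE_i$ for the preimage of $\mathbb C1_{\fA_i}$. By Lemma \ref{l:corner}$(i)$, an isomorphism $\fE_1\to\fE_2$ carries $\fB_1$ onto $\fB_2$. It then carries $\fD_1$ onto $\fD_2$, and so induces an isomorphism of the invariants.

Conversely, suppose that we are given an isomorphism $\Knew(\fe_1)\to\Knew(\fe_2)$. It consists of an isomorphism $(\psi_\ast,\rho_\ast,\phi_\ast)$ of the six-term sequences, an isomorphism $\kappa\colon K_0(\fD_1)\to K_0(\fD_2)$ of scaled ordered groups, and the identity on $K_0(\mathbb C)$. By Remark \ref{r:AF} the $\fD_i$ are AF algebras, and $\kappa=K_0(\mu)$ for an isomorphism $\mu\colon\fD_1\to\fD_2$.

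Let $\chi_i$ be the character of $\fD_i$ with kernel $\fB_i$. The characters $\chi_2\circ\mu$ and $\chi_1$ agree on $K_0$, hence on projections, and hence on all of $\fD_1$. So $\mu$ restricts to an isomorphism $\fB_1\to\fB_2$. This restriction induces $\psi_0$, because $K_0(\fB_2)\to K_0(\fD_2)$ is injective. Use it to identify both ideals with one algebra $\fB$, so that $\psi_\ast=\id$ and $\fE_1,\fE_2\subseteq\mult\fB$. For $d\in\fD_1$ and $b\in\fB$ we now have $\mu(d)b=\mu(db)=db$. Thus $\fD_1=\fD_2$ and $\mu$ is the identity map.

Choose a projection $p\in\fD_1=\fD_2$ outside $\fB$. Then $\pi(p)$ is the unit of both $\fA_1$ and $\fA_2$, so
\begin{equation}\label{eq:cut}
\fE_i=p\fE_ip+\fB\qquad(i=1,2).
\end{equation}
Compatibility of $\rho_0$ with $\kappa=\id$ gives $\rho_0([p])=[p]$. By Lemma \ref{l:corner}$(ii)$, each $p\fe_ip$ is a unital extension of $\fA_i$ by the stable AF algebra $p\fB p$, and the composite
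\[
\Ksix(p\fe_1p)\cong\Ksix(\fe_1)\cong\Ksix(\fe_2)\cong\Ksix(p\fe_2p)
\]
is the identity on $K_\ast(p\fB p)$ and preserves the class of the unit $p$. Proposition \ref{p:main} gives a unitary $u_0\in\mult{p\fB p}=p\mult\fB p$ conjugating $p\fE_1p$ onto $p\fE_2p$. By \eqref{eq:cut}, the unitary $u_0+1-p\in\mult\fB$ conjugates $\fE_1$ onto $\fE_2$.
\end{proof}

\end{document}
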